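\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\real}{\operatorname{real}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sF}{\mathscr{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
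\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setup}{Setup}
\numberwithin{equation}{section}

\begin{document}

\title[Tilting objects of infinite dimension]{Derived equivalences induced by tilting objects of infinite dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 18G80; Secondary 18E10, 16E35}

\begin{abstract}
Let $\cA$ be a Grothendieck category and let $\tau$ be any t-structure in $\cD(\cA)$ whose heart $\cH$ contains a generating or a cogenerating class of $\cA$. We prove that $\cD(\cH)$ is the quotient of $\cD(\cA)$ by the objects with zero $\tau$-cohomology. Hence the finite distance hypothesis in the Tilting Theorem of Fiorot, Mattiello and Saor\'in can be replaced by nondegeneracy, which is necessary. In particular, tilting objects of $\cA$ of infinite projective dimension induce equivalences of unbounded derived categories. Over an arbitrary ring, a tilting or cotilting object of the derived category induces such an equivalence if and only if its cohomology is bounded.
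\end{abstract}

\maketitle

\section*{Introduction}

A compact tilting complex identifies the derived categories of two rings \cite{R1}. For infinitely generated tilting objects, the role of the second ring is played by the heart of a t-structure. Given an abelian category $\cA$ and a t-structure $\tau=(\tau^{\le0},\tau^{\ge0})$ in $\cD(\cA)$ with heart $\cH_\tau$, let us say that $\tau$ \emph{induces a derived equivalence} if there is a triangulated equivalence $\cD(\cH_\tau)\to\cD(\cA)$ whose restriction to $\cH_\tau$ is isomorphic to the inclusion. Tilting torsion pairs give such t-structures, by \cite{HRS} at the bounded level and \cite{C} at the unbounded one. The Tilting Theorem of Fiorot, Mattiello and Saor\'in \cite[Theorem 1.7]{FMS} states that $\tau$ induces a derived equivalence whenever $\cA\cap\cH_\tau$ is cogenerating in $\cA$ and
\begin{equation}\tag{$*$}\label{dist}
\cD^{\le -n}(\cA)\subseteq\tau^{\le0}\subseteq\cD^{\le0}(\cA)\quad\text{for some }n.
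\end{equation}
When \eqref{dist} holds up to a shift, $\tau$ is said to be at \emph{finite distance} from the natural t-structure. For a tilting object of $\cA$, this means finite projective dimension.

Later work has kept a bound of this kind. Nicol\'as, Saor\'in and Zvonareva \cite{NSZ} asked whether every tilting object of a triangulated category with coproducts induces a derived equivalence. They proved it in compactly generated algebraic categories, under a boundedness assumption which in $\cD(R)$ amounts to finite distance. Finite distance is also assumed in the equivalences of Positselski and \v{S}\v{t}ov\'i\v{c}ek \cite{PS1} and of Virili \cite[Theorems C--E]{V}. The $\infty$-tilting theory of \cite{PS2} allows infinite projective dimension, but its equivalences are between derived categories of suitable exact subcategories. Yet tilting objects at infinite distance occur naturally: Hrbek, Nakamura and \v{S}\v{t}ov\'i\v{c}ek \cite{HNS} constructed them over commutative noetherian rings of infinite Krull dimension.

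In this note we remove \eqref{dist}. Denote by $\cN_\tau$ the subcategory of objects all of whose $\tau$-cohomologies vanish, so that $\tau$ is nondegenerate exactly when $\cN_\tau=0$. The following is part of Theorem \ref{main}.

\begin{thmA}
Let $\cA$ be a Grothendieck category and let $\tau$ be any t-structure in $\cD(\cA)$ such that $\cA\cap\cH_\tau$ is generating or cogenerating in $\cA$. Then the inclusion of the heart extends to a triangulated equivalence
\[
\cD(\cH_\tau)\stackrel{\cong}{\longrightarrow}\cD(\cA)/\cN_\tau .
\]
Moreover, $\tau$ induces a derived equivalence if and only if it is nondegenerate.
\end{thmA}

Theorem \ref{main} holds for a larger, self-dual class of abelian categories. It also treats the case in which $\cA$ is only generated or cogenerated by $\tau$-bounded objects. With it we settle the question of \cite{NSZ} for derived categories of rings (see Proposition \ref{groth} and Theorem \ref{rings}).

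\begin{thmB}
If $\cA$ is a Grothendieck category, then every tilting object of $\cD(\cA)$ with bounded cohomology induces a derived equivalence. If $R$ is a ring, then a tilting or cotilting object of $\cD(R)$ induces a derived equivalence if and only if it has bounded cohomology.
\end{thmB}

At infinite distance these equivalences never identify $\cD^b(\cH_\tau)$ with $\cD^b(\cA)$ (Remark \ref{nobounded}). Some assumption on $\cA$ is unavoidable: Theorem A fails for arbitrary abelian categories, and the first assertion of Theorem B fails for opposites of Grothendieck categories.

Section 1 contains the proof of the main theorem. Its central step, Proposition \ref{key}, produces ``stupid truncations'' with respect to $\tau$ by comparing a homotopy colimit of coresolutions with their termwise union. Section 2 applies the theorem to tilting and cotilting objects. Section 3 gives the counterexamples just mentioned, together with tilting and cotilting objects over a commutative ring which induce no derived equivalence.

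\section{Tilting Theorem at arbitrary distance}

For subcategories $\mathcal X,\mathcal Z$ of a triangulated category, $\mathcal X\star\mathcal Z$ consists of the objects $M$ that fit in a triangle $X\to M\to Z\stackrel{+}{\to}$ with $X\in\mathcal X$ and $Z\in\mathcal Z$. This operation is associative. For a t-structure $\tau$ we put $\tau^{\le n}=\tau^{\le0}[-n]$, $\tau^{\ge n}=\tau^{\ge0}[-n]$ and $\tau^{[m,n]}=\tau^{\ge m}\cap\tau^{\le n}$. The union of all the $\tau^{[m,n]}$ is denoted by $\tau^b$, and the cohomology functors by $H^n_\tau$. The truncation triangle shows that
\begin{equation}\label{N}
\cN_\tau=\Big(\bigcap_n\tau^{\le n}\Big)\star\Big(\bigcap_n\tau^{\ge n}\Big).
\end{equation}
We write $\delta$ for the natural t-structure of a derived category, $\cC(\cA)$ for the category of complexes, and $\sigma^{\ge n},\sigma^{\le n}$ for the stupid truncations of a complex. A class $\cY\subseteq\cA$ is \emph{cogenerating} (resp.\ \emph{generating}) if every object of $\cA$ is a subobject (resp.\ a quotient) of an object of $\cY$. Localizations are formed in a larger universe when necessary.

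\begin{setup}\label{setup}
Throughout this section, $\cA$ is an abelian category such that $\cD=\cD(\cA)$ has countable products and countable coproducts. Applying $H^0$, one sees that $\cA$ has them too. We assume that countable coproducts \emph{or} countable products are exact in $\cA$. Finally, $\tau$ is an arbitrary t-structure in $\cD$, with heart $\cH$.
\end{setup}

These assumptions are self-dual, and they hold for every Grothendieck category.

We say that $\tau$ is \emph{of derived type} if, for every $f\colon B\to B'[n]$ with $B,B'\in\cH$ and $n>0$, there is an epimorphism $p\colon B''\to B$ in $\cH$ with $fp=0$. This condition is equivalent to its dual, and it holds if and only if the bounded realization functor $\cD^b(\cH)\to\tau^b$ is an equivalence; see \cite[Proposition 3.1.16]{BBD} and \cite[Theorem 3.11]{PV}.

Diagrams, limits and colimits will be taken in the stable $\infty$-category $\sD=\sD(\cA)$ obtained from $\cC(\cA)$ by inverting quasi-isomorphisms; see \cite[Chapter 1]{L1}, and \cite[Section I.3]{NS} for Verdier quotients. Its homotopy category is $\cD$. Its cofibre sequences are, up to equivalence, the images of the short exact sequences of complexes. By Setup \ref{setup}, $\sD$ has sequential limits and colimits. Each $\tau^{\ge n}$ is closed under limits and each $\tau^{\le n}$ under colimits. The cone of $X'\to X$ is written $X/X'$.

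We first recall how unbounded complexes over $\cH$ are realized. For a filtered object $F=(\cdots\to F^{n+1}\to F^n\to\cdots)$ of $\sD$, put $F^\infty=\lim F^n$ and $F^{-\infty}=\colim F^n$. Suppose that $F^n/F^{n+1}\in\cH[-n]$ for all $n$. Then the objects $(F^n/F^{n+1})[n]$ and the connecting morphisms $d^n$ form a complex $\gr F$ over $\cH$. If moreover $F^n\in\tau^{\ge n}$ for all $n$, the long exact cohomology sequences give natural isomorphisms
\begin{equation}\label{coh}
H^n_\tau(F^n)\cong\Ker d^n,\qquad H^n_\tau(F^{n-1})\cong H^n(\gr F).
\end{equation}
Let $\sF$ be the $\infty$-category of filtered objects with $F^\infty=0$ and $F^n/F^{n+1}\in\cH[-n]$ for all $n$. The next lemma goes back to \cite[Section 3.1]{BBD} for finite filtrations. It is known in general (see \cite{Ar,An}), and we include a proof for convenience.

\begin{lemma}\label{beil}
The functor $\gr\colon\sF\to\cC(\cH)$ is an equivalence.
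\end{lemma}
\begin{proof}
Let $\sF_{a,b}$ consist of the finite filtrations $0=F^{b+1}\to F^b\to\dots\to F^a$ with $F^n/F^{n+1}\in\cH[-n]$. An object of $\sF_{a,b}$ amounts to an object of $\sF_{a+1,b}$, an object $B\in\cH$ and a morphism $B[-a-1]\to F^{a+1}$, whose cone is $F^a$. Since $F^{a+1}\in\tau^{\ge a+1}$, the space of these morphisms is the discrete set $\Hom_\cH(B,\Ker d^{a+1})$, by \eqref{coh}. By induction on $b-a$, the functor $\gr$ identifies $\sF_{a,b}$ with the category of complexes concentrated in degrees $[a,b]$.

Now $\cC(\cH)$ is the limit of these categories along the stupid truncations. Likewise, $F\mapsto(F^n/F^{b+1})_{a\le n\le b}$ is an equivalence $\sF\to\lim_{a,b}\sF_{a,b}$, with inverse given by the limit over $b$. Indeed, cones commute with limits, and $\lim_bF^n/F^{b+1}=F^n/F^\infty=F^n$.
\end{proof}

A \emph{$\tau$-filtration} of $X\in\sD$ is a diagram $\cdots\to F^{n+1}\to F^n\to\cdots\to X$ with $F^n\in\tau^{\ge n}$ and $X/F^n\in\tau^{\le n-1}$ for all $n\in\mathbb Z$. In this situation $F^n/F^{n+1}$ is also the fibre of $X/F^{n+1}\to X/F^n$, so it lies in $\tau^{\ge n}\cap\tau^{\le n}=\cH[-n]$. By \eqref{coh},
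\begin{equation}\label{coh2}
H^n(\gr F)\cong H^n_\tau(X),\quad\text{naturally in }(X,F).
\end{equation}

For $B\in\cC(\cH)$, let $F_B\in\sF$ be the corresponding filtered object and put $\rho B=F_B^{-\infty}$. Then $F_B$ is a $\tau$-filtration of $\rho B$, because $F_B^n=\lim_mF_B^n/F_B^m$ and $\rho B/F_B^n=\colim_mF_B^m/F_B^n$. Hence $H^n_\tau(\rho B)\cong H^n(B)$. A short exact sequence of complexes yields a cofibre sequence of filtered objects, since this can be checked on graded pieces when $F^\infty=0$. So $\rho$ takes short exact sequences to cofibre sequences, and quasi-isomorphisms to morphisms with cone in $\cN_\tau$. It therefore induces an exact functor $\sD(\cH)\to\sD/\cN_\tau$, and a triangulated functor
\[
\real\colon\cD(\cH)\longrightarrow\cD/\cN_\tau .
\]
This functor extends the inclusion of $\cH$ and annihilates no nonzero object.

The hypothesis of the next lemma asks for stupid truncations with respect to $\tau$. Related conditions appear for bounded t-structures in \cite{P} and \cite[Theorem B]{CHZ}, and for Grothendieck prestable $\infty$-categories in \cite[Appendix C]{L2}.

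\begin{lemma}\label{crit}
If $\cD=\tau^{\ge1}\star\tau^{\le0}$, then $\real$ is an equivalence.
\end{lemma}
\begin{proof}
Consider a diagram $\cdots\to P^{n+1}\to P^n\to\cdots\to X$ with $X/P^n\in\tau^{\le n-1}$ for all $n$. We claim that there is a $\tau$-filtration $G$ of $X$ with a morphism $G\to P$ over $X$. It suffices to construct compatible morphisms $G^n\to P^n$ with $G^n\in\tau^{\ge n}$ and $P^n/G^n\in\tau^{\le n-1}$. The hypothesis provides $G^0$.

Given $G^n$ with $n\ge0$, let $M=G^n\times_{P^n}P^{n+1}$, so that $P^{n+1}/M\cong P^n/G^n$. Choose $G^{n+1}\to M$ with source in $\tau^{\ge n+1}$ and cone in $\tau^{\le n}$. Then $P^{n+1}/G^{n+1}\in\tau^{\le n}$.

Given $G^{n+1}$ with $n<0$, choose $V\to P^n/G^{n+1}$ with $V\in\tau^{\ge n}$ and cone $U\in\tau^{\le n-1}$, and let $G^n\to P^n$ be its pullback. Then $G^n$ is an extension of $V$ by $G^{n+1}$, and $P^n/G^n\cong U$. This proves the claim.

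For any $\tau$-filtration $G$ of $X$, the filtered object $G/G^\infty$ belongs to $\sF$ and has associated complex $\gr G$. We obtain natural morphisms
\begin{equation}\label{zig}
X\longleftarrow G^{-\infty}\longrightarrow G^{-\infty}/G^\infty\cong\rho(\gr G).
\end{equation}
Their cones are $\colim X/G^n\in\bigcap_n\tau^{\le n}$ and $G^\infty[1]\in\bigcap_n\tau^{\ge n}$, so they are invertible in $\cD/\cN_\tau$. The claim with $P^n=X$ now shows that $\real$ is dense.

A morphism $\rho B\to\rho B'$ in $\cD/\cN_\tau$ is a fraction $fs^{-1}$, where $f\colon X\to\rho B'$, and $s\colon X\to\rho B$ has cone in $\cN_\tau$. Apply the claim to the fibres $P^n$ of
\[
X\longrightarrow(\rho B/F_B^n)\oplus(\rho B'/F_{B'}^n).
\]
We get a $\tau$-filtration $G$ of $X$ and morphisms $G\to F_B$ and $G\to F_{B'}$ over $s$ and $f$. They induce chain maps $\tilde s\colon\gr G\to B$ and $\tilde f\colon\gr G\to B'$. By \eqref{coh2}, $\tilde s$ is a quasi-isomorphism. The naturality of \eqref{zig} gives $\real(\tilde f\tilde s^{-1})=fs^{-1}$. Thus $\real$ is full. Finally, a full triangulated functor that annihilates no nonzero object is faithful \cite[p.~446]{R1}.
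\end{proof}

We turn to the construction of stupid truncations. It rests on the following observation, which lets us work with a morphism whose source need not be bounded below.

\begin{lemma}\label{factor}
Let $c\ge0$ and let $u\colon X'\to X$ be a morphism with cone in $\tau^{\le c}$. If $u$ factors through an object of $\tau^{\ge1}$, then $X\in\tau^{\ge1}\star\tau^{\le c}$.
\end{lemma}
\begin{proof}
Take the triangle $U\to X'\to V\stackrel{+}{\to}$ with $U\in\tau^{\le0}$ and $V\in\tau^{\ge1}$. By assumption $u$ vanishes on $U$, so it factors through some $v\colon V\to X$. The octahedral axiom gives a triangle $\operatorname{cone}(u)\to\operatorname{cone}(v)\to U[2]\stackrel{+}{\to}$. Hence $\operatorname{cone}(v)\in\tau^{\le c}$.
\end{proof}

\begin{lemma}\label{bounds}
The following assertions hold.
\begin{enumerate}
\item If $\cA\cap\tau^b$ is cogenerating, then so is $\cA\cap\tau^{[-m,m]}$ for some $m$.
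\item If $\cA\cap\tau^{\ge0}$ is cogenerating, then $\tau^{\le0}\subseteq\delta^{\le0}$ and $\delta^{\ge1}\subseteq\tau^{\ge1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Otherwise choose, for each $m$, an object $A_m$ that embeds in no object of $\cA\cap\tau^{[-m,m]}$. The coproduct of the $A_m$ in $\cA$ embeds in no object of $\cA\cap\tau^b$, a contradiction.

(2) Let $U\in\tau^{\le0}$ and $i>0$. Embed $\Coker d_U^{i-1}$ in some $Y\in\cA\cap\tau^{\ge0}$. The resulting chain map $U\to Y[-i]$ is a monomorphism on $H^i$, and it is zero in $\cD$. So $H^i(U)=0$. The second inclusion follows by taking orthogonals.
\end{proof}

The proof of the next lemma uses standard telescope arguments, as in \cite{BN}. We do not assume that $\cY$ is closed under infinite products or coproducts.

\begin{lemma}\label{res}
Let $\cY$ be a cogenerating additive subcategory of $\cA$ and let $X\in\cC(\cA)$. There is an exact sequence of complexes $0\to X\to Y_0\to Y_1\to\cdots$, with $Y_j\in\cC(\cY)$, such that
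\[
\varepsilon\colon X\longrightarrow S:=\Tot^{\oplus}(Y_0\to Y_1\to\cdots)
\]
is a split monomorphism in $\cD$. If countable coproducts are exact in $\cA$, then $\varepsilon$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
Given a complex $Z$, choose monomorphisms $e^i\colon Z^i\to E^i$ and $l^i\colon\Coker d^{i-1}\to L^i$ with $E^i,L^i\in\cY$. Put $Y^i=E^i\oplus E^{i+1}\oplus L^i$, with differential $(x,y,z)\mapsto(y,0,0)$. The morphisms $(e^i,e^{i+1}d^i,l^i)$ define a monomorphism $Z\to Y$ which is also a monomorphism on cohomology. Starting from $Z_0=X$, embed $Z_j$ in $Y_j$ in this way and set $Z_{j+1}=Y_j/Z_j$.

Let $N^\oplus$ and $N^\Pi$ be the coproduct and product totalizations of $X\to Y_0\to Y_1\to\cdots$, with $X$ in column $-1$. They are the cones of $\varepsilon$ and of the composition $X\stackrel{\varepsilon}{\to}S\to\Tot^\Pi(Y_\bullet)$, respectively. So it suffices to show that $N^\oplus$ is acyclic when coproducts are exact, and that $N^\Pi$ is acyclic when products are exact.

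In the first case, $N^\oplus$ is the union of the acyclic complexes $N_m=\Tot(X\to Y_0\to\dots\to Y_{m-1}\to Z_m)$. In each column this direct system is eventually constant. Hence the telescope sequence
\[
0\to\coprod_m N_m\xrightarrow{1-\mathrm{shift}}\coprod_m N_m\to N^\oplus\to0
\]
is degreewise split exact, and $N^\oplus$ is acyclic.

In the second case, put $M_m=\Tot(X\to Y_0\to\dots\to Y_m)$. The projection $M_m\to Z_{m+1}[-m]$ is a quasi-isomorphism, and $Y_m\to Z_{m+1}$ is an epimorphism on cohomology. So the inclusion of the kernel $Y_m[-m]$ of $M_m\to M_{m-1}$ is an epimorphism on cohomology, and $M_m\to M_{m-1}$ is zero on cohomology. As before, the sequence
\[
0\to N^\Pi\to\prod_m M_m\xrightarrow{1-\mathrm{shift}}\prod_m M_m\to0
\]
is degreewise split exact. Since products are exact, $1-\mathrm{shift}$ induces the identity on cohomology. Thus $N^\Pi$ is acyclic.
\end{proof}

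\begin{proposition}\label{key}
Let $c\ge0$ and suppose that $\cY=\cA\cap\tau^{[0,c]}$ is cogenerating in $\cA$. Then $\cD=\tau^{\ge1}\star\tau^{\le c}$. If $\tau$ is of derived type, then $\cD=\tau^{\ge1}\star\tau^{\le0}$.
\end{proposition}
\begin{proof}
Let $X$ be a complex and take $\varepsilon\colon X\to S$ as in Lemma \ref{res}. For $n\ge0$, consider the subcomplex
\[
S_n=\Tot(\sigma^{\ge-n}Y_0\to\sigma^{\ge-n}Y_1\to\cdots)
\]
of $S$. The bicomplex lies in a translate of the first quadrant. So $S_n$ is a bounded below complex over $\cY$, and $\sigma^{\ge-n}X\to S_n$ is a quasi-isomorphism.

Now take colimits in $\sD$. The cone of $\colim_n\sigma^{\ge-n}X\to X$ is $\colim_n\sigma^{\le-n-1}X$, which lies in $\bigcap_n\delta^{\le-n}=0$. Hence $X\cong\colim_nS_n$, and under this isomorphism the canonical morphism $\colim_nS_n\to S$ is $\varepsilon$. We obtain a triangle
\[
\colim_n\sigma^{\ge1}S_n\stackrel{u}{\longrightarrow}X\longrightarrow\colim_n\sigma^{\le0}S_n\stackrel{+}{\longrightarrow}.
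\]
Each $\sigma^{\le0}S_n$ is a finite extension of objects $Y[i]$ with $Y\in\cY$ and $i\ge0$. So the third term lies in $\tau^{\le c}$.

The complexes $\sigma^{\ge1}S_n$ are all contained in $\sigma^{\ge1}S$, so $\varepsilon u$ factors through $\sigma^{\ge1}S$. This object lies in $\delta^{\ge1}$, hence in $\tau^{\ge1}$ by Lemma \ref{bounds}(2). Since $\varepsilon$ has a left inverse, $u$ also factors through it. Lemma \ref{factor} gives $X\in\tau^{\ge1}\star\tau^{\le c}$.

For the last assertion, let $W\in\tau^{\le c}$. By a shift of the first assertion, there is a triangle $V\to W\to U\stackrel{+}{\to}$ with $V\in\tau^{\ge1-c}$ and $U\in\tau^{\le0}$. Necessarily $V\in\tau^b$. Therefore $\cD=\tau^{\ge1}\star\tau^b\star\tau^{\le0}$. If $\tau$ is of derived type, then $\tau^b\cong\cD^b(\cH)$, and stupid truncation in $\cD^b(\cH)$ shows that $\tau^b\subseteq\tau^{\ge1}\star\tau^{\le0}$. The conclusion follows because $\tau^{\ge1}$ and $\tau^{\le0}$ are closed under extensions.
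\end{proof}

\begin{theorem}[Tilting Theorem at arbitrary distance]\label{main}
Let $\cA$ be as in Setup \ref{setup}, for instance a Grothendieck category, and let $\tau$ be any t-structure in $\cD(\cA)$.
\begin{enumerate}
\item Suppose that $\cA\cap\cH_\tau$ is generating or cogenerating in $\cA$. Then
\[
\real\colon\cD(\cH_\tau)\longrightarrow\cD(\cA)/\cN_\tau
\]
is an equivalence. Moreover, $\tau$ induces a derived equivalence if and only if it is nondegenerate.
\item Suppose only that $\cA\cap\tau^b$ is generating or cogenerating in $\cA$. Then $\real$ is an equivalence if and only if $\tau$ is of derived type. Moreover, $\tau$ induces a derived equivalence if and only if it is nondegenerate and of derived type.
\end{enumerate}
\end{theorem}
\begin{proof}
We first show that $\cD=\tau^{\ge1}\star\tau^{\le0}$ in case (1), and also in case (2) when $\tau$ is of derived type. This equality is self-dual and is unaffected by shifting $\tau$. So we may assume that the class in question is cogenerating. In case (1), apply Proposition \ref{key} with $c=0$. In case (2), Lemma \ref{bounds}(1) allows us to shift $\tau$ so that some $\cA\cap\tau^{[0,c]}$ is cogenerating, and Proposition \ref{key} applies again. By Lemma \ref{crit}, $\real$ is an equivalence. Its target is $\cD$ when $\tau$ is nondegenerate.

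It remains to prove that the conditions are necessary. Suppose that $\real$ is an equivalence, and let $f\colon B\to B'[n]$ with $B,B'\in\cH$ and $n>0$. Yoneda extensions are annihilated by epimorphisms, so there is an epimorphism $p\colon B''\to B$ such that $fp$ vanishes in $\cD/\cN_\tau$. Then $fp$ factors through an object of $\cN_\tau$. By \eqref{N}, it factors through an object of $\bigcap_m\tau^{\le m}$, and so $fp=0$. Thus $\tau$ is of derived type.

Finally, let $\Psi\colon\cD(\cH)\to\cD$ be any triangulated equivalence extending the inclusion. The same property of Yoneda extensions shows that $\tau$ is of derived type. If $\Psi(B)\in\bigcap_n\tau^{\ge n}$, then $B$ receives no nonzero morphism from a shift of an object of $\cH$. In particular all the morphisms $(\Ker d_B^n)[-n]\to B$ vanish in $\cD(\cH)$, so $B$ is acyclic. Hence $\bigcap_n\tau^{\ge n}=0$, and dually $\bigcap_n\tau^{\le n}=0$.
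\end{proof}

Over many rings, hypothesis \eqref{dist} can simply be deleted.

\begin{corollary}
Let $\cA$ be a Grothendieck category whose injective objects generate $\cD(\cA)$; by \cite{R2}, modules over a commutative noetherian ring are an example. Then every t-structure $\tau$ such that $\cA\cap\cH_\tau$ is cogenerating induces a derived equivalence.
\end{corollary}
\begin{proof}
Injective objects are direct summands of objects of $\cA\cap\cH_\tau$, so they lie in $\cH_\tau$. All their shifts are then left orthogonal to $\bigcap_n\tau^{\ge n}$, which must be zero. By Lemma \ref{bounds}(2), $\bigcap_n\tau^{\le n}=0$ as well.
\end{proof}

\begin{remark}\label{nobounded}
Suppose that $\cA\subseteq\tau^b$. The argument of Lemma \ref{bounds}(1) gives $\cA\subseteq\tau^{[-m,m]}$ for some $m$. By Lemma \ref{bounds}(2) and its dual, $\tau$ is then at finite distance from $\delta$. So at infinite distance the image $\tau^b$ of $\cD^b(\cH_\tau)$ does not even contain $\cA$.
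\end{remark}

\section{Applications to tilting objects of infinite dimension}

We write $T^{\perp_{>0}}$ for the class of objects $X$ such that $\Hom(T,X[i])=0$ for all $i>0$, and ${}^{\perp_{>0}}Q$ for the class of those such that $\Hom(X,Q[i])=0$ for all $i>0$. Similar notation is used for $i<0$.

\begin{definition}[\cite{PV,NSZ}]
An object $T$ of a triangulated category with coproducts is \emph{tilting} if $(T^{\perp_{>0}},T^{\perp_{<0}})$ is a t-structure whose heart contains all coproducts $T^{(I)}$. Dually, $Q$ is \emph{cotilting} if $({}^{\perp_{<0}}Q,{}^{\perp_{>0}}Q)$ is a t-structure whose heart contains all products $Q^I$. Such an object is said to induce a derived equivalence when its t-structure does.
\end{definition}

No bound on the projective or injective dimension is imposed. These t-structures are nondegenerate, and $T$ is a projective generator (resp.\ $Q$ is an injective cogenerator) of the heart \cite[Proposition 4.3]{PV}. They are of derived type: an epimorphism $T^{(I)}\to B$ annihilates every morphism $B\to B'[n]$ with $n>0$, and dually for $Q$.

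For Grothendieck categories, the next result removes the finite projective dimension from \cite[Proposition 2.3]{FMS}.

\begin{proposition}\label{groth}
Let $\cA$ be a Grothendieck category. Every tilting object $T$ of $\cD(\cA)$ with bounded cohomology induces a derived equivalence. If $\cA$ has enough projectives, the same holds for every cotilting object $Q$ with bounded cohomology.
\end{proposition}
\begin{proof}
If $E\in\cA$ is injective, then $\Hom(T,E[i])\cong\Hom_\cA(H^{-i}(T),E)$ vanishes for $|i|\gg0$. So $\cA\cap\tau^b$ contains the injectives, and Theorem \ref{main}(2) applies. In the cotilting case, use $\Hom(P,Q[i])\cong\Hom_\cA(P,H^i(Q))$ for $P$ projective.
\end{proof}

\begin{theorem}\label{rings}
Let $R$ be any ring and let $T$ be a tilting or a cotilting object of $\cD(R)$. The following assertions are equivalent:
\begin{enumerate}
\item $T$ induces a derived equivalence.
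\item $H^n(T)=0$ for all but finitely many $n$.
\end{enumerate}
\end{theorem}
\begin{proof}
$(2)\Rightarrow(1)$ is a case of Proposition \ref{groth}.

$(1)\Rightarrow(2)$ Let $\cH$ be the heart, and let $E\in\cC(\cH)$ be the complex with $T$ in every degree and zero differential. In the homotopy category of $\cH$, it is both the coproduct and the product of the $T[n]$, $n\in\mathbb Z$. By (1), $\cD(\cH)$ has products and coproducts. We claim that the canonical morphism
\[
\kappa\colon\coprod_{n\in\mathbb Z}T[n]\longrightarrow\prod_{n\in\mathbb Z}T[n]
\]
is invertible in $\cD(\cH)$.

If $T$ is tilting, then $E$ is homotopically projective, so it is also the coproduct in $\cD(\cH)$. For each $m$, the map $\Hom(T[m],\kappa)$ is then the identity of $\End(T)$. As $T$ generates $\cD(\cH)$, the claim follows. If $T$ is cotilting, then $E$ is homotopically injective and is the product in $\cD(\cH)$, and the same argument works with $\Hom(\kappa,T[m])$.

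By (1), $\kappa$ is invertible in $\cD(R)$ too. Applying $H^0$, we find that the inclusion $\bigoplus_nH^n(T)\to\prod_nH^n(T)$ is bijective. This is (2).
\end{proof}

\begin{example}
Let $R$ be a Cohen--Macaulay ring. By \cite[Remark 4.8]{HNS}, the module $\bigoplus_{\mathfrak p}H^{\operatorname{ht}\mathfrak p}_{\mathfrak p}(R_{\mathfrak p})$ is a tilting object of $\cD(R)$. It has infinite projective dimension if $R$ has infinite Krull dimension. By Theorem \ref{rings}, it always induces a derived equivalence.

Next let $R$ be a noetherian domain with a dualizing complex in the sense of \cite{HNS}. Then $\bigoplus_{\mathfrak p}\mathbf R\Gamma_{\mathfrak p}R_{\mathfrak p}[\operatorname{ht}\mathfrak p]$ is tilting \cite[Theorem 1.2]{HNS}. The extreme nonzero cohomologies of the summand at $\mathfrak p$ are in degrees $\operatorname{depth}R_{\mathfrak p}-\dim R_{\mathfrak p}$ and $0$. So this object induces a derived equivalence if and only if $\sup_{\mathfrak p}(\dim R_{\mathfrak p}-\operatorname{depth}R_{\mathfrak p})<\infty$.
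\end{example}

For cotilting objects of a general Grothendieck category, the hypothesis of Theorem \ref{main}(1) turns out to be necessary.

\begin{proposition}\label{cotilt}
Let $\cA$ be a Grothendieck category and let $Q$ be a cotilting object of $\cD(\cA)$ whose products $Q^I$ in $\cD(\cA)$ all lie in $\cA$. Then $Q$ induces a derived equivalence if and only if $\cY=\bigcap_{i>0}\Ker\Ext^i_\cA(-,Q)$ is generating in $\cA$.
\end{proposition}
\begin{proof}
We have $\cY=\cA\cap\tau^{\ge0}=\cA\cap\cH$, so the condition is sufficient by Theorem \ref{main}(1). Conversely, let $\Psi\colon\cD(\cH)\to\cD(\cA)$ be an equivalence extending the inclusion, and let $A\in\cA$. Both $\cH$ and $\cY$ are closed under coproducts in $\cD(\cA)$, so coproducts are exact in $\cH$. Also $\cY$ contains every $Q^I$, so it is cogenerating in $\cH$. Lemma \ref{res}, applied to $\cH$, gives $A\cong\Psi(S)$ for some $S\in\cC(\cY)$. Consider the triangle
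\[
\Psi(\sigma^{\ge0}S)\longrightarrow A\longrightarrow\Psi(\sigma^{\le-1}S)\stackrel{+}{\longrightarrow}.
\]
As in the proof of Proposition \ref{key}, $\sigma^{\le-1}S$ is the homotopy colimit of its bounded stupid truncations, and dually $\sigma^{\ge0}S$ is a homotopy limit. So the third term lies in $\delta^{\le-1}$ and the first in $\delta^{\ge0}\cap\tau^{\ge0}$. By the long exact cohomology sequence, the first term belongs to $\cA\cap\tau^{\ge0}=\cY$ and maps onto $A$.
\end{proof}

The argument of \cite[Corollary 2.5]{FMS} now works in infinite dimension.

\begin{corollary}
Let $\cA$ be a Grothendieck category and let $T$ be a tilting object of $\cD(\cA)$ with bounded cohomology. If $T$ is self-small, then it is compact.
\end{corollary}
\begin{proof}
A self-small projective generator of the heart $\cH$ identifies $\cH$ with $\Mod\End(T)$. So $T$ is compact in $\cD(\cH)$, and hence in $\cD(\cA)$ by Proposition \ref{groth}.
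\end{proof}

\section{Sharpness of the hypotheses}

Fix a field $k$. We first show that the quotient in Theorem A can be proper.

\begin{example}
We use the ring $R=k[x_1,x_2,\dots]$, for which injectives do not generate $\cD(R)$ \cite{R2}. Let $K_n$ be the Koszul complex on $x_1,\dots,x_n$ and let $E$ be an injective module. Then $K_n\otimes E\cong\Hom(K_n,E)[n]$ has cohomology only in degree $-n$. Passing to the colimit gives $k\otimes^{\mathbf L}_RE=0$.

The class $\{X\in\delta^{\le0}\mid k\otimes_R^{\mathbf L}X=0\}$ is presentable and closed under colimits and extensions. It is therefore the aisle of a t-structure $\tau$ \cite[Proposition 1.4.4.11]{L1}. The heart contains all injective modules. By adjunction, every shift of $k$ is right orthogonal to the aisle, so $k\in\cN_\tau$.
\end{example}

The next two examples come from one construction. For $n\ge1$, let $\Lambda_n$ be a $k$-algebra and let $S_n$ be a nonzero $\Lambda_n$-module. Put $\cB=\prod_n\Mod\Lambda_n$ and $S=(S_n)$, and consider the left exact functor
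\[
\Gamma\colon\cB\to\Mod k,\qquad\Gamma X=\prod_n\Hom(S_n,X_n)\Big/\bigoplus_n\Hom(S_n,X_n).
\]
Let $\cA$ be the category of triples $(X,V,V\to\Gamma X)$ with $X\in\cB$ and $V\in\Mod k$. Kernels and colimits are computed componentwise. Let $G=(S,k,1\mapsto[\mathrm{id}_S])$. Together with a generator of $\cB$, it generates $\cA$. So $\cA$ is a Grothendieck category.

Let $j^*$ and $i^*$ send a triple to $X$ and to $V$, respectively. Put $j_!X=(X,0,0)$, $j_*X=(X,\Gamma X,\mathrm{id})$ and $i_*V=(0,V,0)$. We have adjunctions $j_!\dashv j^*\dashv j_*$ and $i^*\dashv i_*$, and exact sequences $0\to j_!j^*M\to M\to i_*i^*M\to0$. These data make $\cD(\cA)$ a recollement of $\cD(k)$ and $\cD(\cB)=\prod_n\cD(\Lambda_n)$. With $\Phi=i^*\mathbf Rj_*$, there are triangles $i^!M\to i^*M\to\Phi j^*M\stackrel{+}{\to}$. Computing with homotopically injective resolutions, we get
\begin{equation}\label{Phi}
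H^m(\Phi X)=\prod_n\Hom(S_n,X_n[m])\Big/\bigoplus_n\Hom(S_n,X_n[m]).
\end{equation}
Note that $j_!X\cong\mathbf Rj_*X$ whenever $\Phi X=0$. By \cite[Th\'eor\`eme 1.4.10]{BBD}, each t-structure $\theta$ in $\cD(\cB)$ gives a t-structure $\tau$ in $\cD(\cA)$ with
\[
\tau^{\le0}=\{M\mid j^*M\in\theta^{\le0},\ i^*M\in\delta^{\le0}\},\qquad
\tau^{\ge0}=\{M\mid j^*M\in\theta^{\ge0},\ i^!M\in\delta^{\ge0}\}.
\]

\begin{lemma}\label{glue}
Suppose that $\theta$ is given by a cotilting object $C$ and that $\Phi(\theta^{\ge0})=0$ (resp.\ by a tilting object $C$ and that $\Phi(\theta^{\le0})=0$). Then $C'=j_!C\oplus i_*k$ is a cotilting (resp.\ tilting) object of $\cD(\cA)$ with heart $\cH_\theta\times\Mod k$. It does not induce a derived equivalence.
\end{lemma}
\begin{proof}
In both cases $j_!X\cong\mathbf Rj_*X$ for $X\in\cH_\theta$. So there are no nonzero morphisms of any degree, in either direction, between $j_!X$ and the image of $i_*$. It follows that $(X,V)\mapsto j_!X\oplus i_*V$ is an equivalence $\cH_\theta\times\Mod k\to\cH_\tau$.

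In the cotilting case, $i^!$ can be replaced by $i^*$ in the description of $\tau^{\ge0}$, and
\[
\Hom(M,C'[m])\cong\Hom(j^*M,C[m])\oplus\Hom(i^*M,k[m]).
\]
Hence $\tau=({}^{\perp_{<0}}C',{}^{\perp_{>0}}C')$. Moreover $(C')^I\cong\mathbf Rj_*(C^I)\oplus i_*(k^I)$ lies in $\cH_\tau$. In the tilting case, $i^*$ can be replaced by $i^!$ in the description of $\tau^{\le0}$, and
\[
\Hom(C',M[m])\cong\Hom(C,j^*M[m])\oplus H^m(i^!M).
\]
Hence $\tau=((C')^{\perp_{>0}},(C')^{\perp_{<0}})$, and $(C')^{(I)}\cong j_!(C^{(I)})\oplus i_*(k^{(I)})$ lies in $\cH_\tau$.

A derived equivalence would give a decomposition $\cD(\cA)\cong\cD(\cH_\theta)\times\cD(k)$ in which $i_*k$ corresponds to $(0,k)$. The object $j_!S$ has no nonzero morphisms to shifts of $i_*k$, so it would lie in the first factor. But the sequence $0\to j_!S\to G\to i_*k\to0$ does not split, because $[\mathrm{id}_S]\ne0$ in $\Gamma S$.
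\end{proof}

\begin{example}\label{exring}
Take $\Lambda_n=S_n=k$. For a triple $M$ with components $X$ and $V$, the space $\Hom(G,M)$ is naturally an extension of $V$ by $\bigoplus_nX_n$. So $G$ is a progenerator and $\cA\cong\Mod R$, where $R=\End(G)$ is the commutative ring of eventually constant sequences in $k$.

By \eqref{Phi}, Lemma \ref{glue} applies to the tilting object $(k[n])_n$ and to the cotilting object $(k[-n])_n$ of $\cD(\cB)$. We obtain a tilting and a cotilting object of $\cD(R)$ which induce no derived equivalence; their hearts are semisimple. Thus the conditions of Theorem \ref{rings} can fail, and the hypothesis on $\cA\cap\tau^b$ in Theorem \ref{main}(2) cannot be omitted.
\end{example}

From now on, $\Lambda_n$ is the path algebra of a linearly oriented quiver with $n+1$ vertices, modulo the square of its radical. Number its simple modules $L_0,\dots,L_n$ so that $L_0$ is projective and, for $1\le r\le n$, the projective cover $P_r$ of $L_r$ has socle $L_{r-1}$. The indecomposable injectives are $P_1,\dots,P_n$ and $L_n$, and
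\begin{equation}\label{nak}
0\to L_0\to P_1\to\dots\to P_n\to L_n\to0
\end{equation}
is exact. Since $\Lambda_n$ has finite global dimension, the derived Nakayama functor is an autoequivalence. It takes $\Lambda_n$ to $E_n=P_1\oplus\dots\oplus P_n\oplus L_n$. Hence $\Lambda_n$ is cotilting and $E_n$ is tilting.

\begin{example}
Take $S_n=L_n$ and $C=(\Lambda_n)_n$, and let $\theta$ be the cotilting t-structure of $C$. By \eqref{nak}, $\Ext^m(S_n,\Lambda_n)=0$ for $m<n$, that is, $S_n\in\theta^{\le-n}$. So $\Phi(\theta^{\ge0})=0$ by \eqref{Phi}. Lemma \ref{glue} gives a cotilting object $Q$ of $\cD(\cA)$ which induces no derived equivalence, although all the products $Q^I$ lie in the Grothendieck category $\cA$.

Thus the condition in Proposition \ref{cotilt} is not automatic. Passing to $\cA^{\mathrm{op}}$, whose derived category has Hom sets and coproducts, we see that finite projective dimension cannot be removed from \cite[Proposition 2.3]{FMS} in the generality stated there.
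\end{example}

Finally, Theorem A fails for arbitrary abelian categories, even when $\tau$ is nondegenerate.

\begin{example}
Let $\cA$ now be the essentially small category of families $(A_n)$ of finite dimensional $\Lambda_n$-modules with $A_n=0$ for almost all $n$. It has enough projectives. Hence, for a bounded above complex $U$ and any complex $X$,
\begin{equation}\label{prod}
\Hom_{\cD(\cA)}(U,X)=\prod_n\Hom(U_n,X_n).
\end{equation}
Let $\theta_n=(E_n^{\perp_{>0}},E_n^{\perp_{<0}})$, a t-structure in $\cD(\operatorname{mod}\Lambda_n)$ with $\theta_n^{\le0}\subseteq\delta^{\le0}$. Define $\tau^{\le0}$ and $\tau^{\ge0}$ componentwise from the $\theta_n$. We claim that $\tau$ is a t-structure in $\cD(\cA)$. Orthogonality follows from \eqref{prod}.

To obtain truncations, first let $W\in\cD(\operatorname{mod}\Lambda_n)$ lie in $\delta^{\le-m}$, with $m\ge1$. Take its triangle $U\to W\to V\stackrel{+}{\to}$ with $U\in\theta_n^{\le0}$ and $V\in\theta_n^{\ge1}$. Each $P_r$ is a projective direct summand of $E_n$. So $\Hom(P_r,V[i])$ vanishes for $i\le0$, and it equals $\Hom(P_r,W[i])=0$ for $i>0$. Thus every $H^i(V)$ is a sum of copies of the projective module $L_0$, and $V\cong\bigoplus_iH^i(V)[-i]$. For $i>-m$, the projection $V\to H^i(V)[-i]$ vanishes on $W$. It is then zero, because its target lies in $\theta_n^{\ge1}$. Hence $V\in\delta^{\le-m}$ and $U\in\delta^{\le1-m}$.

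Now let $X\in\cC(\cA)$ and let $U_n\to X_n$ be the coreflection into $\theta_n^{\le0}$. It depends only on the natural truncation of $X_n$ in degrees $\le0$. For each $m$, this truncation lies in $\delta^{\le-m}$ for almost all $n$. By the previous paragraph, $U_n$ can be represented by a complex in degrees $\le-m_n$, where $0\le m_n\to\infty$. So the $U_n$ form a bounded above complex $U$ over $\cA$. By \eqref{prod}, there is a morphism $U\to X$ with cone in $\tau^{\ge1}$. This proves the claim.

The t-structure $\tau$ is nondegenerate, and its heart contains the injectives of $\cA$, which form a cogenerating class. By \eqref{nak}, the heart also contains the object $B_n=L_0[n]$ placed in the $n$-th component. Let $B\in\cC(\cH_\tau)$ have $B_n$ in degree $n$ for all $n\ge1$, and zero differential. Suppose that a triangulated functor $\Psi\colon\cD(\cH_\tau)\to\cD(\cA)$ extends the inclusion. Then every $B_n[-n]$ is a direct summand of $\Psi(B)$. So $H^0(\Psi(B))$ has infinitely many nonzero components, which is impossible.
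\end{example}

This example shows that Setup \ref{setup} cannot be dropped altogether. We do not know whether its exactness assumption is needed once $\cD(\cA)$ has countable products and coproducts.

\begin{thebibliography}{HNS}

\bibitem[An]{An} B. Antieau, \emph{Spectral sequences, d\'ecalage, and the Beilinson t-structure}, arXiv:2411.09115.

\bibitem[Ar]{Ar} S. Ariotta, \emph{Coherent cochain complexes and Beilinson t-structures}, with an appendix by A. Krause, arXiv:2109.01017.

\bibitem[BBD]{BBD} A. Beilinson, J. Bernstein and P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

\bibitem[BN]{BN} M. B\"okstedt and A. Neeman, \emph{Homotopy limits in triangulated categories}, Compositio Math. \textbf{86} (1993), 209--234.

\bibitem[C]{C} X.-W. Chen, \emph{A short proof of HRS-tilting}, Proc. Amer. Math. Soc. \textbf{138} (2010), 455--459.

\bibitem[CHZ]{CHZ} X.-W. Chen, Z. Han and Y. Zhou, \emph{Derived equivalences via HRS-tilting}, Adv. Math. \textbf{354} (2019); arXiv:1804.05629.

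\bibitem[FMS]{FMS} L. Fiorot, F. Mattiello and M. Saor\'in, \emph{Derived equivalences induced by nonclassical tilting objects}, Proc. Amer. Math. Soc. \textbf{145} (2017); arXiv:1511.06148.

\bibitem[HRS]{HRS} D. Happel, I. Reiten and S. O. Smal\o, \emph{Tilting in abelian categories and quasitilted algebras}, Mem. Amer. Math. Soc. \textbf{120} (1996), no. 575.

\bibitem[HNS]{HNS} M. Hrbek, T. Nakamura and J. \v{S}\v{t}ov\'i\v{c}ek, \emph{Tilting complexes and codimension functions over commutative noetherian rings}, arXiv:2207.01309.

\bibitem[L1]{L1} J. Lurie, \emph{Higher Algebra}, 2017.

\bibitem[L2]{L2} J. Lurie, \emph{Spectral Algebraic Geometry}, 2018.

\bibitem[NSZ]{NSZ} P. Nicol\'as, M. Saor\'in and A. Zvonareva, \emph{Silting theory in triangulated categories with coproducts}, J. Pure Appl. Algebra \textbf{223} (2019); arXiv:1512.04700.

\bibitem[NS]{NS} T. Nikolaus and P. Scholze, \emph{On topological cyclic homology}, Acta Math. \textbf{221} (2018), 203--409.

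\bibitem[P]{P} L. Positselski, \emph{Mixed Artin--Tate motives with finite coefficients}, Mosc. Math. J. \textbf{11} (2011), 317--402.

\bibitem[PS1]{PS1} L. Positselski and J. \v{S}\v{t}ov\'i\v{c}ek, \emph{The tilting-cotilting correspondence}, Int. Math. Res. Not. (2021); arXiv:1710.02230.

\bibitem[PS2]{PS2} L. Positselski and J. \v{S}\v{t}ov\'i\v{c}ek, \emph{$\infty$-tilting theory}, Pacific J. Math. \textbf{301} (2019); arXiv:1711.06169.

\bibitem[PV]{PV} C. Psaroudakis and J. Vit\'oria, \emph{Realisation functors in tilting theory}, Math. Z. \textbf{288} (2018); arXiv:1511.02677.

\bibitem[R1]{R1} J. Rickard, \emph{Morita theory for derived categories}, J. London Math. Soc. \textbf{39} (1989), 436--456.

\bibitem[R2]{R2} J. Rickard, \emph{Unbounded derived categories and the finitistic dimension conjecture}, Adv. Math. \textbf{354} (2019); arXiv:1804.09801.

\bibitem[V]{V} S. Virili, \emph{Morita theory for stable derivators}, arXiv:1807.01505.

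\end{thebibliography}

\end{document}
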